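\documentclass[11pt,letterpaper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\title{A short proof of the cellular waist inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Avramidi and Delzant. If $\mathbb K[G]$ is an $n$-fir and every fibre of a PL map $X\rightarrow Z$ has a cell structure with at most $n$ cells in a fixed dimension $k>0$, then any map $X\rightarrow BG$ can be deformed, on the level of $\mathbb K[G]$-chains, to vanish above degree $k+\dim Z$. This theorem yields their cellular waist inequality for hyperbolic manifolds of large injectivity radius. The proof writes down a quotient of the simplicial chain complex of $X$ which is projective and stops in degree $k+\dim Z$.
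\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to simplify the proof of the main theorem of \cite{ADwaists}. In that paper, prompted by a question of Guth \cite{guth}, Avramidi and Delzant show that a PL map from a closed hyperbolic manifold of large injectivity radius to a Euclidean space of small dimension has a fibre that cannot be built from few cells.

The geometry enters through a property of group rings. Let $\mathbb K$ be a field. The ring $\mathbb K[G]$ is an {\it $n$-fir} (see \cite{cohn}) if each of its left ideals generated by at most $n$ elements is a free module. Examples come from the following freedom theorem.

\begin{theorem}[\cite{ADrings}, Theorem 4 and the example after it]
\label{freedom}
If a closed hyperbolic manifold $M$ has injectivity radius greater than $50\log((n+1)!)$, then $\mathbb K[\pi_1M]$ is an $n$-fir for every field $\mathbb K$.
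\end{theorem}

The result that we reprove takes the $n$-fir property as its hypothesis.

\begin{theorem}[\cite{ADwaists}, Theorem 2]
\label{main}
Let $k>0$, and let $p:X\rightarrow Z$ be a PL map of simplicial complexes, each of whose fibres admits a cell structure with at most $n$ cells of dimension $k$. If $\mathbb K[G]$ is an $n$-fir and $\phi:X\rightarrow BG$ is continuous, then
$$
\phi_*:C_*(X;\mathbb K[G])\rightarrow C_*(BG;\mathbb K[G])
$$
is chain homotopic to a chain map that vanishes above degree $k+\dim Z$.
\end{theorem}

\begin{remark}
The case in which $Z$ is a point comes from the proof of Theorem 40 in \cite{ADrings}. For $k=1$ there is an earlier analogue, due to Gromov (\cite{gromov}, section 2.4), for groups whose $n$-generated subgroups are free.
\end{remark}

The waist inequality follows from the two theorems, just as in \cite{ADwaists}. This deduction is our only use of Theorem \ref{freedom}.

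\begin{corollary}[\cite{ADwaists}, Corollary 3]
\label{waist}
Let $p:M^d\rightarrow\mathbb R^m$ be a PL map from a closed hyperbolic manifold of injectivity radius greater than $50\log((n+1)!)$, and let $0<k<d-m$. Then some fibre of $p$ has more than $n$ cells of dimension $k$ in each of its cell structures.
\end{corollary}

\begin{proof}
If not, Theorem \ref{main} applies with $\mathbb K=\mathbb F_2$, $X=BG=M$, $Z=p(M)$ and $\phi=\mathrm{id}$. Since $d>k+m$, the identity of $C_*(M;\mathbb F_2[G])$ is homotopic to a chain map that vanishes in degree $d$. Tensoring over $\mathbb F_2[G]$ with $\mathbb F_2$ gives $H_d(M;\mathbb F_2)=0$, which is false for a closed $d$-manifold.
\end{proof}

\begin{remark}
As noted in \cite{ADwaists}, the corollary covers stable smooth maps too, since these can be triangulated \cite{verona}.
\end{remark}

\subsection*{Strategy of the proof of Theorem \ref{main}}
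The argument in \cite{ADwaists} glues the small cell structures on the fibres into a new complex $X'$ homotopy equivalent to $X$. It then builds a chain map on $X'$ by an induction that carries auxiliary vanishing conditions, and transports this map back to $X$.

Our observation is that the small cell structures need not be glued. Their only role is to show that the module $\partial C_k$ of each fibre is projective, and this property does not depend on the cell structure. So we can use the cells that the triangulation of $X$ cuts out on the fibres, which already fit together. There are three steps.

\subsubsection*{First step (section \ref{truncation})}
For any simplicial map $p$, we define a quotient $Q$ of the chain complex of $X$ that is unchanged in degree $0$ and vanishes above degree $k+\dim Z$. Its terms are direct sums of free modules and of the modules $\partial C_k$ of fibres.

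\subsubsection*{Second step (section \ref{boundaries})}
Under the hypotheses of the theorem, these modules are projective.

\subsubsection*{Last step (section \ref{proof})}
By the comparison theorem of homological algebra, $\phi_*$ factors through $Q$ up to homotopy.

\medskip
The idea of truncating a single complex at $\partial C_k$ is from \cite{ADrings}, and the chains we divide out are the analogues of those on which the map of \cite{ADwaists}, section 4, is made to vanish. The description of the fibres in Lemma \ref{slices} is standard (see \cite{lurie} and section 3.1 of \cite{patelsauriol}), as are the algebraic arguments of section \ref{boundaries}. We include their proofs. Passing to the chains that lie in a given submodule together with their boundaries is a device familiar from intersection homology \cite{GM}, where truncation along fibres is also a common theme (see e.g. \cite{banagl}).

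\subsection*{Examples}
Section \ref{examples} shows that the degree $k+\dim Z$ cannot be lowered and that $k=0$ has to be excluded.

\subsection*{Notation}
All modules are left $\mathbb K[G]$-modules, and $BG$ has a fixed cell structure. A map $Y\rightarrow BG$ pulls the universal cover back to a $G$-cover $\widetilde Y$ of $Y$. Given a cell structure on $Y$, we write $C_*(Y)=C_*(Y;\mathbb K[G])$ for the cellular chain complex of $\widetilde Y$ over $\mathbb K$. It is free, with one basis element for each cell of $Y$, and it has an augmentation $\varepsilon:C_0(Y)\rightarrow\mathbb K$. For subspaces of $X$ we use the restriction of $\phi$. As in \cite{ADwaists}, a map is PL if it becomes simplicial after subdividing its domain and target.

\section{Truncation along a simplicial map}\label{truncation}
In this section $p:X\rightarrow Z$ is simplicial, and nothing is assumed about its fibres or about $G$. For a simplex $\sigma$ of $Z$, let $X_\sigma\subset X$ be the fibre over the barycentre of $\sigma$. We also write $p$ for the $G$-invariant simplicial map $\widetilde X\rightarrow X\rightarrow Z$.

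\subsection{Cells of the fibres}
Say that a simplex $\tau$ of $\widetilde X$ {\it lies over} $\sigma$ if $p(\tau)=\sigma$, and call $\dim\tau-\dim\sigma$ its {\it height}. The facets (codimension one faces) of $\tau$ are of two kinds. A {\it vertical} facet still lies over $\sigma$, and its height is one less than that of $\tau$. Any other facet lies over a facet of $\sigma$ and has the same height as $\tau$.

\begin{lemma}
\label{slices}
The fibre $X_\sigma$ has a cell structure for which $C_j(X_\sigma)$ is the span of the simplices of $\widetilde X$ of height $j$ over $\sigma$. The cellular boundary of such a simplex $\tau$ is the part of $\partial\tau$ supported on vertical facets.
\end{lemma}

\begin{proof}
Let $\tau$ lie over $\sigma=[v_0,\dots,v_i]$, and let $\tau_0,\dots,\tau_i$ be its maximal faces over the vertices of $\sigma$. The slice $\tau\cap\widetilde X_\sigma$ consists of the points $(x_0+\dots+x_i)/(i+1)$ with $x_l\in\tau_l$, so it is a copy of $\tau_0\times\dots\times\tau_i$. Its dimension is the height of $\tau$, and its facets are the slices of the vertical facets of $\tau$. The slices therefore form a $G$-invariant polyhedral cell structure on $\widetilde X_\sigma$, which descends to $X_\sigma$.

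For the signs, orient $\sigma$, and orient each slice so that its orientation followed by that of $\sigma$ gives the orientation of $\tau$. A vector pointing out of the slice across a facet also points out of $\tau$ across the corresponding vertical facet. With the usual convention (outward vector first), the two incidence numbers agree.
\end{proof}

\subsection{The quotient complex}
Give each $X_\sigma$ the cell structure of Lemma \ref{slices}.

\begin{proposition}
\label{quotient}
For every $k>0$ there is a quotient complex $Q$ of $C_*(X)$ such that
\begin{enumerate}
\item
$Q_0=C_0(X)$,
\item
$Q_j=0$ for $j>k+\dim Z$, and
\item
$Q_j$ is the direct sum of a free module and $\bigoplus_{\dim\sigma=j-k}\partial C_k(X_\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
As a graded module, $C_*(X)=L\oplus U$, where $L$ is spanned by the simplices of height $<k$ and $U$ by those of height $\geq k$. Both are free. For $u\in U$, let $\delta u$ be the $L$-component of $\partial u$. Since $\partial^2=0$, the kernel
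$$
N=\ker\delta=\{u\in U\mid\partial u\in U\}
$$
is a subcomplex of $C_*(X)$. Set $Q=C_*(X)/N$, so that
$$
Q_j=L_j\oplus(U_j/N_j)\cong L_j\oplus\delta(U_j).
$$

It remains to compute $\delta$. A simplex of height $>k$ has no facets of height $<k$, so $\delta$ kills it. For a simplex of height $k$, the facets of height $<k$ are exactly the vertical ones. So, by Lemma \ref{slices}, $\delta$ acts on the span of the simplices of height $k$ over $\sigma$ as $\partial:C_k(X_\sigma)\rightarrow C_{k-1}(X_\sigma)$. Different $\sigma$ involve disjoint sets of simplices, and hence
$$
\delta(U_j)=\bigoplus_{\dim\sigma=j-k}\partial C_k(X_\sigma).
$$
This proves (3). Vertices have height $0<k$, which gives (1). If $j>k+\dim Z$, then all $j$-simplices have height $>k$, which gives (2).
\end{proof}

\section{Boundaries in the fibres}\label{boundaries}
In this section $\mathbb K[G]$ is an $n$-fir.

\begin{lemma}
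\label{free}
A submodule $V$ of a free module is free if it is generated by at most $n$ elements.
\end{lemma}

\begin{proof}
We may assume $V\subset\mathbb K[G]^r$ and induct on $r$, the case $r=0$ being trivial. The last coordinate maps $V$ onto an ideal $I$ with at most $n$ generators. Since $I$ is free, $V\cong I\oplus V'$ with $V'=V\cap\mathbb K[G]^{r-1}$. As a quotient of $V$, the module $V'$ has at most $n$ generators, so it is free by induction.
\end{proof}

\begin{lemma}
\label{projective}
Let $Y$ be a cell complex with a map to $BG$, and let $k>0$. If the space $Y$ admits some cell structure with at most $n$ cells of dimension $k$, then $\partial C_k(Y)$ is projective for the given cell structure.
\end{lemma}

\begin{proof}
Let $C$ and $C'$ be the chain complexes of the given and of the small cell structure. Cellular approximation of the identity of $Y$, lifted to $\widetilde Y$, provides chain maps $f:C\rightarrow C'$ and $g:C'\rightarrow C$ and a chain homotopy $h$ with
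$$
\mathrm{id}-gf=\partial h+h\partial.
$$
The module $\partial C'_k\subset C'_{k-1}$ is free by Lemma \ref{free}, so $\partial:C'_k\rightarrow\partial C'_k$ has a section $s$. For $b\in\partial C_k$ we have $fb\in\partial C'_k$ and $\partial b=0$, and therefore
$$
\partial(gsf+h)b=gfb+\partial hb=b.
$$
Thus $\partial:C_k\rightarrow\partial C_k$ splits, and $\partial C_k$ is a summand of the free module $C_k$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
Since $BG$ is aspherical, $C_*(BG)$ is a resolution of $\mathbb K$. So the comparison theorem (\cite{weibel}, Theorem 2.2.6 and Porism 2.2.7) says the following.
\begin{quote}
Let $\cdots\rightarrow P_1\rightarrow P_0\rightarrow\mathbb K$ be a complex, not necessarily exact, with all $P_j$ projective. Then there is an augmentation preserving chain map $P\rightarrow C_*(BG)$, and any two such maps are chain homotopic.
\end{quote}

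Subdivide $X$ and $Z$ so that $p$ is simplicial, and let $Q$ be the complex of Proposition \ref{quotient}. Lemma \ref{projective}, applied to each $X_\sigma$, shows that $Q$ consists of projective modules. Since $Q$ is a quotient complex that is unchanged in degree $0$, it inherits the augmentation. Hence there is an augmentation preserving chain map $Q\rightarrow C_*(BG)$. Consider the composition
$$
F:C_*(X)\longrightarrow Q\longrightarrow C_*(BG),
$$
where the first arrow is subdivision of chains followed by the quotient map. It vanishes above degree $k+\dim Z$, because $Q$ does. Both $F$ and $\phi_*$ preserve the augmentation and $C_*(X)$ is free, so they are chain homotopic.\qed

\begin{remark}
The proof of Lemma \ref{projective} uses only that $gf$ is homotopic to the identity. So, in Theorem \ref{main} and Corollary \ref{waist}, a cell structure on a fibre can be replaced by any cell complex homotopy equivalent to that fibre.
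\end{remark}

\section{Examples}\label{examples}
The group ring of a free abelian group is a domain, hence a $1$-fir. This lets us test Theorem \ref{main} on tori, with $n=1$, $X=BG$ and $\phi=\mathrm{id}$.

\subsection{The degree is sharp}
Let $p:T^k\times T^m\rightarrow T^m$ be the projection. Each fibre has a cell structure with a single $k$-cell. The identity is non-zero on $H_{k+m}(T^{k+m};\mathbb K)$, so $k+\dim Z$ cannot be replaced by a smaller number.

\subsection{The case $k=0$}
Let $p$ map the circle to a point. The fibre has a cell structure with one vertex, but the identity is non-zero on $H_1(S^1;\mathbb K)$. So the theorem fails for $k=0$. In the proof, one would have $L=0$ and $Q=0$, and the augmentation would not pass to the quotient.

\end{document}
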